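# The complete symmetry algebra of the Dunkl oscillator in N-dimensional spaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** All integrals of motion of the Dunkl oscillator on a space of constant curvature are determined. The dimension, the signature, the finite reflection group and the couplings are arbitrary. The integrals may have any order and any smooth coefficients away from the singularities. An explicit formula identifies them with homogeneous integrals of the flat Dunkl Laplacian, in degrees selected by the factorization method. The Dunkl angular momenta, the curved Demkov–Fradkin tensor and the reflections generate the whole symmetry algebra if and only if a simple non-resonance condition holds, and in that case a basis is given. At resonance the additional integrals are described as well. For the three-dimensional model, the exact number of integrals of each order is obtained for all parameter values.

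## I. Introduction

The subject of this paper is the Dunkl oscillator
$$
\mathcal H_0=-\frac12L+\frac{\omega^2}{2}(x,x),\qquad L=\Delta-\sum_{\alpha\in\Phi_+}\frac{(\alpha,\alpha)\,\mu_\alpha(\mu_\alpha-s_\alpha)}{(\alpha,x)^2},\tag{1}
$$
together with its curved versions. Here $x\in V=\mathbb R^N$, $N\ge2$, and $(\cdot,\cdot)$ is a nondegenerate form of any signature. The reflections $s_\alpha$ generate a finite group $W$ with positive roots $\Phi_+$, and the couplings $\mu_\alpha$ are $W$-invariant complex numbers. The operator $L$ is the Laplacian built from the Dunkl derivatives [1], taken in the gauge
$$
D_\xi=\partial_\xi-\sum_{\alpha\in\Phi_+}\mu_\alpha\frac{(\alpha,\xi)}{(\alpha,x)}\,s_\alpha .\tag{2}
$$
The space of curvature $\kappa\ne0$ is the quadric $x_0^2+\kappa(x,x)=1$ with metric $\kappa^{-1}dx_0^2+(dx,dx)$ and Laplace–Beltrami operator $\Delta_\kappa$. If $R_0$ denotes the reflection $x_0\mapsto-x_0$, the curved Hamiltonian is
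$$
\mathcal H_\kappa=\frac12\Big[-\Delta_\kappa+\sum_{\alpha\in\Phi_+}\frac{(\alpha,\alpha)\,\mu_\alpha(\mu_\alpha-s_\alpha)}{(\alpha,x)^2}+\frac{\kappa\mu_0(\mu_0-R_0)+\omega^2(x,x)}{x_0^2}\Big].\tag{3}
$$

The flat model with coordinate reflections was studied in [2,3]. Dong, Najafizade, Panahi, Chung and Hassanabadi [4] considered (3) for $N=3$, $W=\mathbb Z_2^3$ and $(x,x)=x_1^2+\kappa_2(x_2^2+x_3^2)$, and obtained its maximal superintegrability and the Jordan–Schwinger–Dunkl algebra. Herranz and Latini [5] extended maximal superintegrability to $W=\mathbb Z_2^N$ on spheres and hyperbolic spaces. For general root systems it was established through action-angle variables in [6], and the curved Demkov–Fradkin tensor of type $A$ was constructed in [7]. The Dunkl angular momenta and the flat oscillator symmetries have been analysed as subalgebras of the rational Cherednik algebra in [8–10].

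These works construct integrals, or study them inside a prescribed algebra. To our knowledge, none of them decides whether further integrals exist. The purpose of this work is to find all of them. By an *integral* we mean any finite sum of differential operators multiplied by group elements that commutes with the Hamiltonian. Its coefficients are arbitrary smooth functions on the orbit of a connected open set contained in one chamber and in $x_0>0$. No relation between the coefficients on different chambers is assumed.

Define two effective frequencies by
$$
\nu_\pm(\nu_\pm-1)=\mu_0(\mu_0\mp1)+\omega^2/\kappa^2 .\tag{4}
$$
We give a formula for the general integral, valid for all parameters (Theorem 1). We then prove that the known first- and second-order integrals, together with the reflections, generate all the others **if and only if**
$$
\mu_\alpha\notin\mathbb Z\ \text{ for all }\alpha\in\Phi_+,\qquad \nu_+,\nu_-\notin\mathbb Z,\qquad \nu_+\pm\nu_-\notin\mathbb Z\tag{5}
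$$
(Theorem 2). Integer couplings multiply the asymptotic number of integrals by the order of an explicit quotient of $W$ (Theorem 3). For the model of [4] we count the integrals exactly at every parameter value (Theorem 4).

The method draws on the theory of flat Calogero–Moser operators. Extra integrals at integer coupling go back to Chalykh and Veselov [11]. Taniguchi [12] showed that a non-integer coupling forces reflection invariance of scalar integrals with constant symbol. The use of ad-nilpotent operators, pole orders and quasi-invariants follows Berest, Etingof, Ginzburg and Chalykh [13–15]. The relevant quotient of $W$ also occurs in Simental's work on Harish-Chandra bimodules [16]. The versions of these arguments needed here are proved in full.

In Section II the problem is reduced to two flat problems by an $sl(2)$ symmetry. Section III solves the one involving $W$. In Section IV the other is solved by factorization, and the curved integrals are assembled. Section V contains the conclusions.

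## II. Curved Dunkl oscillator model and its sl(2) symmetry

Put $q=(x,x)$, $E=x\cdot\partial_x+N/2$ and $x_\xi=(\xi,x)$. We write $x_i,D_i$ for the components along a fixed basis. The $D_\xi$ commute, are $W$-equivariant, and satisfy
$$
[L,D_\xi]=0,\qquad[L,x_\xi]=2D_\xi,\qquad[q,D_\xi]=-2x_\xi,\qquad[L,q]=4E.\tag{6}
$$
These Euclidean identities hold in any signature. Indeed, $V$ is the orthogonal sum of the fixed space of $W$ and of irreducible root spaces, and the form is definite on each root space. The algebra $\mathcal A$ generated by $x_i$, $D_i$ and $W$ is the rational Cherednik algebra.

Fix a connected open subset $\Omega$ of a chamber $C$. A function $\psi$ on $W\Omega$ is the same as a vector $\psi_g(x)=\psi(gx)$, $g\in W$, $x\in\Omega$. In this form our operators are exactly the $|W|\times|W|$ matrices of differential operators on $\Omega$, and
$$
L=\Delta-\sum_{\alpha\in\Phi_+}\frac{(\alpha,\alpha)\,\mu_\alpha(\mu_\alpha-\tau(s_\alpha))}{(\alpha,x)^2},\qquad(\tau(w)\psi)_g=\psi_{gw}.\tag{7}
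$$
For a matrix operator $X$ with rational coefficients, set $X^w=\hat wX\hat w^{-1}$, where $(\hat w\psi)(x)=\tau(w)\psi(w^{-1}x)$. Then $L^w=L$. In the original picture, $X^w$ has on the chamber $gC$ the rational expression that $X$ has on $gwC$.

Write $e=\operatorname{ad}q$, $f=\operatorname{ad}L$ and $h=\operatorname{ad}E$. Then $[f,e]=4h$, $[h,e]=2e$ and $[h,f]=-2f$. Define
$$
\mathcal B=\{X:\ f^nX=0\text{ for some }n\},\qquad \mathcal K_d=\{B:\ [L,B]=0,\ hB=-dB\}.
$$
By the Leibniz rule and (6), $\mathcal B$ is an algebra containing $\mathcal A$. The space $\mathcal K_d$ consists of the integrals of $L$ that are homogeneous of degree $-d$.

Let $\sigma(X)(x,p)$ be the principal symbol, obtained by $\partial_\xi\mapsto(\xi,p)$. If $X$ has order $m$ and $f^nX=0$, the terms of order $m+n$ give
$$
(p\cdot\partial_x)^n\sigma(X)=0 .\tag{8}
$$
For the coefficients of each matrix entry of $\sigma(X)$, this is a constant-coefficient system $P(\partial_x)a=0$, in which $P(\zeta)$ is multiplication by $(p\cdot\zeta)^n$. This map is injective for every complex $\zeta\ne0$, so the maximal minors of $P$ vanish together only at $\zeta=0$. By Cramer's rule, each minor annihilates each component of $a$. By the Nullstellensatz, so do all derivatives of some fixed order. Hence **$\sigma(X)$ is a polynomial in $x$**, with degree bounded in terms of $m$ and $n$.

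By induction on $m$, the operators of order at most $m$ killed by $f^n$ form a finite-dimensional space. This space is stable under $h$, and $e$ lowers the order. Therefore every $X\in\mathcal B$ generates a finite-dimensional $sl(2)$-module $\mathbb C[e]\mathbb C[f]\mathbb C[h]X$, and
$$
\mathcal B\cong\bigoplus_{d\ge0}U_d\otimes\mathcal K_d,\tag{9}
$$
where $U_d$ is the irreducible module of dimension $d+1$. These arguments apply to any flat Laplacian with a matrix potential homogeneous of degree $-2$.

Now let $\kappa\neq0$. On functions that are even or odd in $x_0$, define $\ell$ to be $\ell_{\nu_+}$ or $\ell_{\nu_-}$ respectively, where
$$
\ell_\nu=\kappa\Big(\partial_0^2-\frac{\nu(\nu-1)}{x_0^2}\Big),\qquad x_0>0.
$$
Put $q_0=x_0^2/\kappa$, $E_0=x_0\partial_0+\frac12$ and $r^2=x_0^2+\kappa(x,x)$. On the cone over the quadric,
$$
\mathbf L=\ell+L=\kappa\Big(\partial_r^2+\frac Nr\partial_r\Big)-\frac{2\mathcal H_\kappa+\omega^2/\kappa}{r^2},\qquad\mathbf q=q_0+q=\frac{r^2}\kappa,\qquad\mathbf E=E_0+E.\tag{10}
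$$
An operator commuting with $\mathbf q$ contains no $\partial_r$. If it also commutes with $\mathbf E$, its coefficients do not depend on $r$. Thus the integrals of $\mathcal H_\kappa$ are exactly the operators on the cone that commute with $\mathbf L$, $\mathbf q$ and $\mathbf E$, and this identification preserves the order.

The variables $x_0$ and $x$ can be separated in this problem. Consider the algebra of operators on which $\operatorname{ad}\mathbf L$ is nilpotent. It contains $q_0$ and $\mathbf q$, and it has the automorphism
$$
\theta=\exp(\tfrac12\operatorname{ad}\mathbf q)\exp(\tfrac12\operatorname{ad}\mathbf L).
$$
The relations $[\ell,q_0]=4E_0$, $[\ell,E_0]=2\ell$ and $[q_0,E_0]=-2q_0$ give $\theta(q_0)=\ell$. Since $\operatorname{ad}q_0$ lowers the order, it is locally nilpotent. Hence so are $\operatorname{ad}\ell$ and $\operatorname{ad}L=\operatorname{ad}\mathbf L-\operatorname{ad}\ell$.

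On a product neighbourhood, write an element of this algebra as $\sum_jX_j(x_0)\partial_0^j$. All the $X_j(x_0)$ lie in one finite-dimensional subspace of $\mathcal B$. Expansion in a basis $B_a$ of that subspace gives $\sum_ab_a\otimes B_a$, and $\operatorname{ad}\ell$ is nilpotent on each $b_a$.

The symmetry algebra has four blocks $\mathcal S(\nu,\nu')$, mapping the parity sector with frequency $\nu$ to the one with frequency $\nu'$. Let $\mathfrak b(\nu,\nu')$ be the space of differential operators in $x_0$ on which $f_0:b\mapsto\ell_{\nu'}b-b\,\ell_\nu$ is nilpotent. We have shown that
$$
\mathcal S(\nu,\nu')=\big(\mathfrak b(\nu,\nu')\otimes\mathcal B\big)^{sl(2)}.\tag{11}
$$
Both factors will turn out to have rational coefficients. The local expressions therefore agree on overlaps, and (11) does not depend on the neighbourhood.

## III. Superintegrability of the flat Dunkl Laplacian

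### A. Rationality of the coefficients

Let $u_1,\dots,u_N$ be basic invariants of $W$, and let $\pi=\prod_{\alpha\in\Phi_+}(\alpha,x)^2$. The Jacobian of the $u_i$ vanishes only on the mirrors $(\alpha,x)=0$, so any $X\in\mathcal B$ of order $m$ can be written as $\sum_Ib_I\partial_u^I$.

For $|I|=m$, the matrix $b_I$ is a multiple of an iterated commutator of $X$ with the $u_i$. It is thus an element of $\mathcal B$ of order zero, and hence a polynomial. By (2), $\mathcal A[\pi^{-1}]$ contains every $\partial_\xi$, so $\pi^K\partial_u^I\in\mathcal A$ for large $K$. Consequently
$$
\pi^KX-\sum_{|I|=m}b_I\,\pi^K\partial_u^I
$$
belongs to $\mathcal B$ and has lower order. By induction, **every element of $\mathcal B$ has rational coefficients, with poles only on the mirrors**. In particular, $W$ acts on $\mathcal B$ by $X\mapsto X^w$.

### B. Behaviour at a mirror

Fix $\alpha$, and put $s=s_\alpha$, $\mu=\mu_\alpha$ and $z=(\alpha,x)/\sqrt{(\alpha,\alpha)}$. Let $y$ denote coordinates on the complexified mirror. Then
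$$
L=\partial_z^2-\frac{\mu(\mu-\tau(s))}{z^2}+\Delta_y-P,
$$
where $P^s=P$ and $P$ is regular at generic points of the mirror.

Let $\mathcal O$ be the ring of $\mathbb C^W$-valued rational functions of $y$ with poles only on the other mirrors. The algebra $\mathcal B$ acts on the formal series $\mathcal Y=z^\mu\mathcal O((z))$. The *valuation* of a series is the least $j$ for which $z^{\mu+j}$ occurs. The involution
$$
z^\mu\phi(z,y)\mapsto z^\mu\tau(s)\phi(-z,y)
$$
splits $\mathcal Y$ into eigenspaces $\mathcal Y^\pm$, both preserved by $L$.

If $\tau(s)v=\epsilon v$ with $\epsilon=\pm1$, then $z^{\mu+j}v(y)$ has parity $(-1)^j\epsilon$. Up to terms of valuation at least $j$,
$$
L\,z^{\mu+j}v=c_\epsilon(j)\,z^{\mu+j-2}v,\qquad c_+(j)=j(j+2\mu-1),\quad c_-(j)=(j-1)(j+2\mu).\tag{12}
$$
The zeros $(j,\epsilon)=(0,+)$ and $(1,-)$ belong to $\mathcal Y^+$. The other two zeros, $(1-2\mu,+)$ and $(-2\mu,-)$, belong to $\mathcal Y^-$ exactly when $\mu\in\mathbb Z$. It follows that $L$ preserves
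$$
Y^+=\mathcal Y^+\cap z^\mu\mathcal O[[z]],\qquad\text{and, if }\mu\in\mathbb Z,\qquad Y^-=\mathcal Y^-\cap z^{-\mu}\mathcal O[[z]].
$$
Take $X\in\mathcal B$, and take $\Psi$ in one of these spaces. In the identity
$$
L^nX\Psi=\sum_i\binom ni(f^iX)L^{n-i}\Psi\tag{13}
$$
only a fixed finite set of the operators $f^iX$ is nonzero. The valuation of $L^nX\Psi$ is therefore bounded below, uniformly in $n$.

Suppose first that $\mu\notin\mathbb Z$. The operator $X-X^s\in\mathcal B$ maps $Y^+$ into $\mathcal Y^-$. There, by (12), $L$ lowers the valuation of every nonzero series by exactly two. The bound from (13) forces $(X-X^s)Y^+=0$.

Now $Y^+$ contains $z^\mu\phi(z^2,y)v_+$ and $z^{\mu+1}\phi(z^2,y)v_-$ for all polynomials $\phi$ and all constant vectors with $\tau(s)v_\pm=\pm v_\pm$. Since $(z^2,y)$ are local coordinates off the mirror, a differential operator that kills all these series is zero. Thus
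$$
X^{s_\alpha}=X\qquad\text{for }X\in\mathcal B,\ \mu_\alpha\notin\mathbb Z.\tag{14}
$$

Suppose next that $\mu\in\mathbb Z$, and put $Q_\alpha=Y^+\oplus Y^-$. If a series in $\mathcal Y^\pm$ lies outside $Y^\pm$, its valuation is below both zeros of (12) of that parity. Under powers of $L$ the valuation then tends to $-\infty$. By (13),
$$
XQ_\alpha\subset Q_\alpha\qquad\text{for }X\in\mathcal B,\ \mu_\alpha\in\mathbb Z.\tag{15}
$$
We also record that
$$
z^{|\mu|}\mathcal O[[z]]\subset Q_\alpha\subset z^{-|\mu|}\mathcal O[[z]].\tag{16}
$$

### C. The algebra of nilpotent operators

Let $W'$ be the normal subgroup generated by the reflections with non-integer coupling, and put
$$
G=W/W',\qquad\delta(x)=\prod_{\alpha\in\Phi_+,\ \mu_\alpha\in\mathbb Z}(\alpha,x)^{2|\mu_\alpha|},\qquad M=\deg\delta .
$$
Each conjugacy class of reflections has a sign character that is trivial on the other classes. Hence $G$ is nontrivial exactly when some coupling is an integer.

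For $\gamma\in G$, let $\chi_\gamma$ be the function equal to $1$ on the chambers $gC$ with $g\in\gamma$ and to $0$ on the others. Equation (14) says that every $X\in\mathcal B$ has the form $\sum_\gamma\chi_\gamma X_\gamma$, where each $X_\gamma$ has a single rational expression on all of $V$.

Let $D'_\xi$ be the Dunkl derivatives with the integer couplings replaced by zero. They involve only reflections in $W'$, so they commute with the $\chi_\gamma$. The operators
$$
\chi_\gamma\,\phi\,D'^Iw,\qquad\phi\in\mathbb C[x][\delta^{-1}],\quad w\in W,
$$
therefore span an algebra $\mathcal E$. It contains $\mathcal A$, and the principal symbols of its elements have poles only where $\delta=0$.

Suppose that $X\in\mathcal E$ satisfies (15) at every mirror with integer coupling. Then the same is true of each $f^nX$. By (16), $z^{|\mu|}(f^nX)z^{|\mu|}$ preserves $\mathcal O[[z]]$, so its coefficients are regular at such a mirror. Hence $\delta\,\sigma(f^nX)$ is a polynomial.

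Assign to $\phi\,\partial^I$ the degree $\deg\phi-|I|$, where the degree of a rational function is that of its numerator minus that of its denominator. Let $X$ have order $m$ and terms of degree at most $a$. Then $f^nX$ has order at most $m+n$ and terms of degree at most $a-2n$. The polynomial $\delta\,\sigma(f^nX)$ thus has degree at most $M+a+m-n$ in $x$. This is negative for large $n$, so $X\in\mathcal B$. In particular, (16) gives
$$
\delta\chi_\gamma\in\mathcal B.\tag{17}
$$

Conversely, let $X\in\mathcal B$ have order $m$. Its symbol is $\sum\chi_\gamma a_{\gamma,w}(x,p)w$ with polynomials $a_{\gamma,w}$. The operator
$$
\delta X-\sum_{\gamma,w}\delta\chi_\gamma\,a_{\gamma,w}(x,D)\,w
$$
lies in $\mathcal B$ and has lower order. By induction,
$$
\delta^{m+1}X\in\sum_\gamma\delta\chi_\gamma\mathcal A,\tag{18}
$$
so $X\in\mathcal E$. If $X$ is fixed by $G$, the same induction without $\delta$ gives $X\in\mathcal A$. This proves the following description.

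**Proposition 1.** *For all couplings,*
$$
\mathcal B=\{X\in\mathcal E:\ XQ_\alpha\subset Q_\alpha\text{ whenever }\mu_\alpha\in\mathbb Z\}.
$$
*The group $G$ acts on $\mathcal B$ with fixed algebra $\mathcal A$. In particular, $\mathcal B=\mathcal A$ when no coupling is an integer.*

Explicit generators are available whenever $\mathcal A$ is simple, which holds for example if all couplings are integers [13]. In that case $\mathcal B$ equals $\mathcal B'=\sum_\gamma\mathcal A\,\delta\chi_\gamma\mathcal A$. To see this, note that the symbols of $\mathcal B$ form a submodule of a finite module over the Noetherian algebra $\mathbb C[x,p]\rtimes W$. So $\mathcal B$ is a finitely generated right $\mathcal A$-module. By (18), one power of $\delta$ annihilates $\mathcal B/\mathcal B'$ from the left. The left annihilator is then a nonzero two-sided ideal, and simplicity gives $\mathcal B=\mathcal B'$.

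### D. The number of flat integrals

By (8), the symbol of an operator of order $m$ in $\mathcal K_d$ is killed by $p\cdot\partial_x$. It has degree $m$ in $p$ and $m-d$ in $x$. The scalar polynomials with these properties form the irreducible $GL_N$-module of shape $(m,m-d)$.

This module has a basis of *standard monomials*, indexed by semistandard tableaux [17]. Each of the $m-d$ columns of length two contributes a factor $x_ip_j-x_jp_i$, and each of the $d$ columns of length one contributes a factor $p_i$. The dimension is
$$
t(m,d)=\frac{d+1}{N-1}\binom{m+N-1}{N-2}\binom{m-d+N-2}{N-2}\qquad(0\le d\le m),\tag{19}
$$
and we set $t(m,d)=0$ otherwise.

Each standard monomial lifts to $\mathcal K_d$ as a product of the operators
$$
J_{ij}=x_iD_j-x_jD_i\qquad\text{and}\qquad D_i,
$$
which commute with $L$ by (6). Moreover, $\delta\chi_\gamma$ is a highest-weight vector of weight $M$ in $\mathcal B$. Hence
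$$
Z_\gamma=f^M(\delta\chi_\gamma)\in\mathcal K_M,\qquad\sigma(Z_\gamma)=2^MM!\,\delta(p)\chi_\gamma .\tag{20}
$$

Let $k(m,d)$ be the number of independent elements of $\mathcal K_d$ of order $m$, modulo lower order. The form $\sum\chi_\gamma a_{\gamma,w}w$ of the symbols bounds it from above. The products of $Z_\gamma$, a lifted standard monomial and an element of $W$ have independent symbols, and bound it from below.

**Proposition 2.** *For all couplings,*
$$
|G||W|\,t(m-M,d-M)\le k(m,d)\le|G||W|\,t(m,d).\tag{21}
$$
*If no coupling is an integer, the lifted standard monomials multiplied by the elements of $W$ form a basis of $\mathcal K_d$.*

## IV. Factorization method and the symmetries of the curved Dunkl oscillator

### A. Shift operators and the general integral

As in Section II, $\mathfrak b(\nu,\nu')$ is a sum of modules $U_d$. A highest-weight vector of weight $d$ commutes with $x_0^2$ and has degree $d$, so it is a multiple of $x_0^d$. Each $U_d$ therefore occurs at most once, and it remains to decide which ones occur.

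The factorizations
$$
\ell_\nu=\kappa\Big(\partial_0+\frac\nu{x_0}\Big)\Big(\partial_0-\frac\nu{x_0}\Big),\qquad\ell_{\nu+1}=\kappa\Big(\partial_0-\frac\nu{x_0}\Big)\Big(\partial_0+\frac\nu{x_0}\Big)
$$
show that, for $\nu'=\nu+1$, the operator $f_0x_0=2\kappa(\partial_0-\nu/x_0)$ is killed by $f_0$. Since $\ell_\nu=\ell_{1-\nu}$, we obtain $x_0\in\mathfrak b(\nu,\nu\pm1)$. Multiplying $d$ such factors shows that $x_0^d\in\mathfrak b(\nu,\nu')$ whenever $d$ belongs to
$$
\Lambda(\nu,\nu')=\big\{d\in\mathbb Z_{\ge0}:\ \nu'-\nu\ \text{ or }\ \nu'+\nu-1\ \text{ lies in }\{-d,-d+2,\dots,d\}\big\}.\tag{22}
$$

Conversely, if $x_0^d\in\mathfrak b(\nu,\nu')$, then $f_0^{d+1}x_0^d=0$. Apply this operator to the function $x_0^\nu$, which $\ell_\nu$ kills. The result is $\ell_{\nu'}^{d+1}x_0^{\nu+d}=0$, that is,
$$
\prod_{j=0}^d(\nu+d-2j-\nu')(\nu+d-2j+\nu'-1)=0 .
$$
Hence $\mathfrak b(\nu,\nu')=\bigoplus_{d\in\Lambda(\nu,\nu')}U_d$.

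The product $U_d\otimes U_{d'}$ contains one invariant if $d=d'$ and none otherwise. For $B\in\mathcal K_d$ we have $fe^jB=-4j(d-j+1)e^{j-1}B$. It follows that the weight-zero element
$$
I_d(B)=\sum_{j=0}^d\frac{(d-j)!}{4^j\,j!\,d!}\,\big(f_0^{\,j}x_0^d\big)\big(e^jB\big)\tag{23}
$$
is killed by $f_0+f$, and so is this invariant.

If $B$ has order $m$, every term in (23) has order at most $m$. The terms with $j\ge1$ contribute to the symbol only multiples of $p_0$, the symbol of $\partial_0$. Therefore
$$
\sigma(I_d(B))\big|_{p_0=0}=x_0^d\,\sigma(B),\tag{24}
$$
and leading terms with different $d$ cannot cancel.

The flat oscillator, with $\kappa=0$ and $\omega\ne0$, fits the same scheme. The operators $A_\pm=L+\omega^2q\pm2\omega E$ satisfy $[\mathcal H_0,A_\pm]=\mp2\omega A_\pm$. Consider the algebra spanned by the eigenvectors of $\operatorname{ad}\mathcal H_0$ with eigenvalues $2\omega n$, $n\in\mathbb Z$. Multiplication by $(-1)^n$ on each eigenspace is an automorphism. It maps
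$$
\omega^2q=\tfrac14(A_++A_-)+\mathcal H_0\qquad\text{to}\qquad-\tfrac14(A_++A_-)+\mathcal H_0=-L.
$$
Thus $\operatorname{ad}L$ is locally nilpotent on this algebra, and all integrals of $\mathcal H_0$ lie in $\mathcal B$.

The kernel of $\operatorname{ad}\mathcal H_0$ on $U_d$ is zero for odd $d$. For even $d$ it is spanned by
$$
I_d(B)=\sum_{i=0}^{d/2}a_i\,e^{2i}B,\qquad a_0=1,\quad a_{i+1}=-\frac{\omega^2a_i}{8(i+1)(d-2i-1)},\tag{25}
$$
which has the same symbol as $B$. Together with (9) and (11), this proves the main formula.

**Theorem 1.** *Let $\kappa\neq0$, and let all other data be arbitrary. The elements of $\mathcal S(\nu,\nu')$ are exactly the finite sums*
$$
\sum_{d\in\Lambda(\nu,\nu')}I_d(B_d),\qquad B_d\in\mathcal K_d .
$$
*The $B_d$ are unique, and the order of the sum is the largest of their orders. For $\kappa=0$ and $\omega\ne0$, the same holds with (25) and with $d$ running over the even numbers.*

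In particular, every local smooth integral has rational coefficients on each chamber.

### B. First set of symmetries: the non-resonant algebra

The set $\Lambda(\nu,\nu)$ always contains all even $d$. The case $d=0$ gives $W$ and the $J_{ij}$. The case $d=2$ gives the curved Demkov–Fradkin tensor
$$
F_{ij}=I_2(D_iD_j)=x_0^2D_iD_j-\frac\kappa2(2x_0\partial_0+1)(x_iD_j+D_ix_j)+\kappa\,x_ix_j\,\ell .\tag{26}
$$
For $\kappa=0$, formula (25) gives $F_{ij}=D_iD_j-\omega^2x_ix_j$.

These operators already yield maximal superintegrability for all parameters. For $\kappa\ne0$ their symbols are $j_{ij}=x_ip_j-x_jp_i$ and $j_{0i}j_{0j}$, where $j_{0i}=x_0p_i-\kappa x_ip_0$. The algebra generated by all $j_{ab}$ has transcendence degree $2N-1$, and so does its subalgebra of $W\times\mathbb Z_2$ invariants. Every homogeneous invariant is the symbol of a polynomial in $J$ and $F$.

Assume now (5). The two off-diagonal sets $\Lambda$ are empty, and the two diagonal ones consist of the even numbers. Take the basis of $\mathcal K_d$ from Proposition 2, and replace consecutive pairs $D_iD_j$ by $F_{ij}$. The resulting integrals have the symbols (24) at $p_0=0$. By Theorem 1 and induction on the order, they form a basis of each diagonal block.

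If (5) fails, one of the following occurs.

* If $\nu_+\pm\nu_-\in\mathbb Z$ for one choice of sign, an off-diagonal block is nonzero. Its elements do not commute with $R_0$, whereas $J$, $F$ and $W$ do.
* If $\nu\in\mathbb Z$ for $\nu=\nu_+$ or $\nu=\nu_-$, then $\Lambda(\nu,\nu)$ contains an odd $d$. The rational expression of $I_d(D_1^d)$ is odd in $x_0$, whereas those of $J$, $F$ and $W$ are even.
* If some $\mu_\alpha\in\mathbb Z$, then $G\ne1$. The integral $I_M(Z_\gamma)$ is not fixed by $G$, whereas $J$, $F$, $W$ and $R_0$ are.

We conclude the following.

**Theorem 2.** *For $\kappa\ne0$, the symmetry algebra of $\mathcal H_\kappa$ is generated by $J_{ij}$, $F_{ij}$, $W$ and $R_0$ if and only if (5) holds. In that case the standard monomials in $J$ and $F$, multiplied by the elements of $W\times\mathbb Z_2$, form a basis. The number of integrals of order $m$, modulo lower order, is*
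$$
n_m=2|W|\sum_{d\ \mathrm{even}}t(m,d).\tag{27}
$$
*For $\kappa=0$ and $\omega\neq0$, the same holds without $R_0$ and the factor $2$, the condition being that no $\mu_\alpha$ is an integer.*

The curved models without $R_0$ correspond to the single block $\mathcal S(\nu,\nu)$ with $\nu(\nu-1)=\omega^2/\kappa^2$. For them the condition is that neither $\nu$ nor any $\mu_\alpha$ is an integer.

The result also applies to the scalar Calogero oscillator on the sphere [6,7]. An integral of that model extends by zero from the $W$-symmetric functions to an element of $\mathcal S(\nu,\nu)$. Under the same condition, it is therefore the restriction of a $W$-invariant polynomial in $J$ and $F$.

### C. Second set of symmetries: the resonances

Resonances of the frequency only enlarge the sets $\Lambda$, so they are given explicitly by (22) and (23). Integer couplings enlarge the spaces $\mathcal K_d$, as described by Propositions 1 and 2.

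By (19), the difference $t(m,d)-t(m-M,d-M)$ is $O(m^{2N-4})$ uniformly in $0\le d\le m$. Summing (21) over $d$ gives the following.

**Theorem 3.** *For all parameters, the number of independent elements of $\mathcal S(\nu,\nu')$ of order $m$, modulo lower order, is*
$$
|G|\,|W|\sum_{d\in\Lambda(\nu,\nu')}t(m,d)+O(m^{2N-3}).
$$
*The main term grows like $m^{2N-2}$ unless $\Lambda(\nu,\nu')$ is empty. The error term is zero if no coupling is an integer. If some coupling is an integer, the $I_M(Z_\gamma)$ are explicit additional integrals of order $M$.*

The integrals that change the parity in $x_0$ can be located precisely. Let $\mu_0\ne0$, and put $\lambda_\pm=\nu_\pm-\frac12$. Then
$$
\lambda_\pm^2=(\mu_0\mp\tfrac12)^2+\omega^2/\kappa^2,\qquad\lambda_-^2-\lambda_+^2=2\mu_0 .
$$
By (22), such integrals exist exactly when, for a suitable choice of the signs of $\lambda_\pm$, the difference $\lambda_--\lambda_+$ is a positive integer $n$. This means $\lambda_-=n/2+\mu_0/n$, or equivalently
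$$
\omega^2=\frac{\kappa^2\,(n^2-1)(n^2-4\mu_0^2)}{4n^2},\qquad n=1,2,3,\dots\tag{28}
$$
Their least order is the least $n$ satisfying (28).

The value $n=1$ is free motion, $\omega=0$, for which we may take $\nu_+=\mu_0$ and $\nu_-=\mu_0+1$. The two off-diagonal blocks $I_1(D_i)$ then combine into
$$
J_{0i}=x_0D_i-\kappa x_i\Big(\partial_0-\frac{\mu_0}{x_0}R_0\Big).
$$
For $\mu_0\notin\mathbb Z$, the diagonal sets $\Lambda$ consist of the even numbers and the off-diagonal sets of the odd numbers. For $\mu_0\in\mathbb Z$, odd numbers also occur on the diagonal. The argument of Section IV B therefore shows that **at $\omega=0$, the operators $J_{0i}$, $J_{ij}$, $W$ and $R_0$ generate all integrals if and only if neither $\mu_0$ nor any $\mu_\alpha$ is an integer**.

### D. The three-dimensional model

Take $N=3$, $W=\mathbb Z_2^3$ and $(x,x)=x_1^2+\kappa_2(x_2^2+x_3^2)$, with $\kappa\kappa_2\ne0$. The separation argument of Section II applies to each of the four coordinates. The integrals are thus the $sl(2)$ invariants in a tensor product of four one-dimensional algebras, each with four parity blocks.

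The frequencies of the factors are $\nu_0^\pm=\nu_\pm$, and $\nu_i^+=\mu_i$, $\nu_i^-=\mu_i+1$ for $i=1,2,3$. By Section IV A, the multiplicity of $U_d$ in the $i$-th factor is
$$
c_i(d)=\#\{(\epsilon,\epsilon'):\ d\in\Lambda(\nu_i^\epsilon,\nu_i^{\epsilon'})\}.
$$
For $i\ge1$ this equals $2$ for every $d$ if $\mu_i\notin\mathbb Z$. If $\mu_i\in\mathbb Z$, it equals $2$, $3$ or $4$ according as $d$ is less than, equal to, or greater than $2|\mu_i|-1$.

Each copy of $U_d$ has a basis with symbols $x_i^{d-j}p_i^j$. An invariant in $U_{d_0}\otimes\dots\otimes U_{d_3}$ has weight zero, so its order is exactly $m=\frac12\sum_id_i$. Symbols from different blocks or different $(d_i)$ are independent.

To count the invariants, arrange the $d_i$ so that $d_0\ge d_1\ge d_2\ge d_3$. The common constituents of $U_{d_0}\otimes U_{d_1}$ and $U_{d_2}\otimes U_{d_3}$ have highest weights from $\max(d_0-d_1,d_2-d_3)$ to $d_2+d_3$, in steps of two. Their number is $1+\min(d_3,m-d_0)$ if this is positive, and zero otherwise. This gives the exact count.

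**Theorem 4.** *For all values of $\omega,\mu_0,\dots,\mu_3$, the number of integrals of order $m$ of the three-dimensional model, modulo lower order, is*
$$
n_m=\sum_{d_0+d_1+d_2+d_3=2m}\ \prod_{i=0}^3c_i(d_i)\ \max\Big\{0,\ 1+\min\big(\min_id_i,\ m-\max_id_i\big)\Big\}.\tag{29}
$$

Under (5), formulas (27) and (29) both give $n_0=16$, $n_1=48$, $n_2=192$ and $n_3=400$. By Section IV C, the Jordan–Schwinger–Dunkl algebra of [4] is the entire symmetry algebra at $\omega=0$ exactly when none of $\mu_0,\dots,\mu_3$ is an integer. For $\omega\neq0$ satisfying (5), its generators $J_{0i}$ are replaced by the tensor (26).

## V. Conclusions

We have determined the full symmetry algebra of the Dunkl oscillator on spaces of constant curvature, for every dimension $N\geq2$, every nondegenerate signature and every finite reflection group. All integrals come from integrals of the flat Dunkl Laplacian through formula (23). Condition (5) is necessary and sufficient for the known integrals to be complete. When it fails, the additional integrals are governed by the sets (22) and by the group $W/W'$.

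Two limitations remain. For a general group with nonzero integer couplings, Proposition 1 describes the algebra exactly, but the number of integrals of a given order is determined only within the bounds (21). Also, commutation is understood throughout as an identity between differential-reflection operators. We make no claim that the resonant integrals preserve the domain of a particular self-adjoint extension.
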